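\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Pros}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ns}{\mathsf{s}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Global well-posedness for the 2D Boussinesq-B\'enard}
\smallskip
\centerline{\Large\bf equations with degenerate viscosity and conductivity}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}~~We prove that the two-dimensional Boussinesq-B\'enard equations are globally well-posed for large $H^{1}$ data for every nonzero constant viscosity tensor of Newtonian type and every nonzero constant conductivity tensor. Smooth data give smooth solutions. The hardest case is the one in which the only dissipative terms are $\partial_{2}^{2}u_{2}$ and $\partial_{2}^{2}\theta$, so that the horizontal momentum equation is inviscid. The proof also shows that, in the model with six directional coefficients, any two viscosities and one thermal diffusivity suffice. This removes the extra hypothesis on the solution in the three cases left conditional by Chen and Liu (arXiv:1609.08261).

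{\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76D03.

{\bf Keywords:} Boussinesq equations; B\'enard equations; Partial dissipation; Anisotropic viscosity; Global regularity.}

\vskip .3in
\section{Introduction and main results}

We consider the two-dimensional (2D) Boussinesq-B\'enard equations with anisotropic dissipation,
\begin{equation}\label{BB}
\left\{\aligned
&\partial_{t}u+u\cdot\nabla u+\nabla p=\mathcal{V}u+F(\theta),\qquad x\in\R^{2},\ t>0,\\
&\partial_{t}\theta+u\cdot\nabla\theta=\dv(K\nabla\theta)+\gamma\cdot u,\\
&\dv u=0,\\
&u(x,0)=u_{0}(x),\quad \theta(x,0)=\theta_{0}(x).
\endaligned\right.
\end{equation}
The unknowns are the velocity $u=(u_{1},u_{2})$, the pressure $p$ and the temperature $\theta$. The conductivity $K$ is a constant, symmetric, nonnegative matrix, and $\gamma\in\R^{2}$ is constant. The buoyancy law $F:\R\to\R^{2}$ is smooth, $F(0)=0$, and its derivatives of every positive order are bounded. The choice $F(\theta)=\theta e_{2}$, $\gamma=0$ gives the Boussinesq equations. With $\gamma=\pm e_{2}$ one obtains the equations for perturbations of a linear temperature profile.

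Two kinds of viscous term are in common use. For an anisotropic Newtonian fluid,
\begin{equation}\label{Newt}
\mathcal{V}u=\dv(\mathbb{A}\,\mathbb{D}u),\qquad \mathbb{D}u=\tfrac12\big(\nabla u+(\nabla u)^{T}\big),
\end{equation}
where the viscosity tensor $\mathbb{A}$ is a constant, symmetric, nonnegative linear operator on the space of trace-free symmetric $2\times2$ matrices. In the study of partial dissipation one usually takes
\begin{equation}\label{Six}
\mathcal{V}u=\begin{pmatrix}\nu_{11}\partial_{1}^{2}u_{1}+\nu_{12}\partial_{2}^{2}u_{1}\\ \nu_{21}\partial_{1}^{2}u_{2}+\nu_{22}\partial_{2}^{2}u_{2}\end{pmatrix},\qquad K={\rm diag}(\kappa_{1},\kappa_{2}),
\end{equation}
with six nonnegative constants. In both cases the Leray projection of $\mathcal{V}u$ equals $-\cL u$, where $\cL$ is a nonnegative scalar Fourier multiplier (Lemma \ref{Lcoef}).

\vskip .1in
How much dissipation is needed for global regularity has been studied at length. Full viscosity alone is enough, and so is full thermal diffusion alone \cite{Chae,HL}. Danchin and Paicu \cite{DP} showed that horizontal viscosity or horizontal diffusion suffices; see also \cite{LLT}. Vertical dissipation is harder, because it does not control the source $\partial_{1}\theta$ of the vorticity. After the partial results \cite{ACW10,ACW11}, Cao and Wu \cite{CW13} proved global regularity when $\nu_{12}=\nu_{22}>0$, $\kappa_{2}>0$ and the other coefficients vanish. Li and Titi \cite{LT} weakened the assumptions on the data.

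Adhikari, Cao, Shang, Wu, Xu and Ye \cite{ACSWXY} set out to decide all the cases of \eqref{Six} and solved two more of them. Chen and Liu \cite{CL} considered two positive viscosities and one positive diffusivity. They obtained global well-posedness for three of the six pairs of viscosities. For the other three they had to assume extra regularity of the solution. Recently, Du and Wan \cite{DW} treated vertical dissipation with $\nu_{12},\nu_{22}>0$ not necessarily equal, for small perturbations of the hydrostatic balance. Li and Ye \cite{LY} proved large-data global regularity for the related magnetohydrodynamic system with equal horizontal viscosity and resistivity.

\vskip .1in
The model case that these works do not reach is
\begin{equation}\label{Model}
\left\{\aligned
&\partial_{t}u_{1}+u\cdot\nabla u_{1}+\partial_{1}p=0,\\
&\partial_{t}u_{2}+u\cdot\nabla u_{2}+\partial_{2}p=\nu\partial_{2}^{2}u_{2}+\theta,\\
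&\partial_{t}\theta+u\cdot\nabla\theta=\kappa\partial_{2}^{2}\theta,\qquad \dv u=0 .
\endaligned\right.
\end{equation}
It belongs to both classes above. Up to a gradient, it corresponds to
$$\mathbb{A}M=\nu\,(b\cdot Mb)\big(b\otimes b-\tfrac12I\big),\qquad K=\kappa\,b\otimes b,\qquad b=e_{2}.$$
These are the planar forms of Braginskii's field-aligned viscosity and heat conduction for a magnetized plasma \cite{Br,Kunz}, with the direction $b$ of the field held fixed.

Let us explain why \eqref{Model} is difficult. As in \cite{CW13}, the $H^{1}$ estimate can be closed if the norms $\|u_{2}\|_{L^{r}}$ grow no faster than $\sqrt{r\log r}$. The proof of this growth in \cite{CW13} uses two facts: the energy controls all of $\partial_{2}u$, and the viscous term is divergence free. Both fail for \eqref{Model}. The symbol of $\cL$ is $\nu\xi_{1}^{2}\xi_{2}^{2}/|\xi|^{2}$. It vanishes on both axes, and the energy gives no information on the shear $\partial_{2}u_{1}$. Moreover, the pressure has a viscous part, and the equation for $u_{2}$ becomes
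\begin{equation}\label{intro}
\partial_{t}u_{2}+u\cdot\nabla u_{2}-\nu\partial_{2}^{2}u_{2}=\nu\,\partial_{2}^{4}(-\Delta)^{-1}u_{2}+\cdots .
\end{equation}
The nonlocal term on the right has the same order and the same coefficient as the diffusion. It cannot be absorbed in an $L^{r}$ estimate.

Our main step is an a priori bound for one part of the vorticity, namely $\partial_{2}u_{1}$, which uses no information on the other part $\partial_{1}u_{2}$ or on $\partial_{1}\theta$. The shear $\partial_{2}u_{1}$ is transported without stretching, and its degenerate dissipation is exactly what is needed to control the nonlocal term in \eqref{intro}. Coupling its $L^{2}$ estimate with the $L^{4}$ estimate of $u_{2}$ gives a \emph{linear} Gronwall inequality. The resulting bound is still critical for the nonlocal term. A second step gains a small power of the frequency from the semigroup $e^{-t\cL}$, and this yields the growth $\sqrt{r\log r}$. We obtain the following result.

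\begin{thm}\label{Th1}
Let $K\neq0$, and assume one of the following:
\begin{itemize}
\item[(a)] $\mathcal{V}$ is given by \eqref{Newt} with $\mathbb{A}\neq0$;
\item[(b)] $\mathcal{V}$ and $K$ are given by \eqref{Six}, with $\nu_{11}+\nu_{22}>0$ or $\nu_{12}\nu_{21}>0$.
\end{itemize}
Let $u_{0},\theta_{0}\in H^{1}(\R^{2})$ and $\dv u_{0}=0$. Then \eqref{BB} has a unique global solution such that
\begin{equation}\label{class}
\aligned
&u,\ \theta\in \mathcal{C}(\R_{+};L^{2}(\R^{2}))\cap L^{\infty}_{loc}(\R_{+};H^{1}(\R^{2})),\\
&\cL^{\frac12}u,\ K^{\frac12}\nabla\theta\in L^{2}_{loc}(\R_{+};H^{1}(\R^{2})).
\endaligned
\end{equation}
\end{thm}

\begin{rem}
Higher regularity is propagated for all time; see Appendix \ref{app}. If $\gamma=0$ and $\theta_{0}$ is bounded, the maximum principle allows us to truncate $F$. Any smooth $F$ with $F(0)=0$ is then admissible.
\end{rem}

\begin{rem}
Condition (b) holds whenever two of the four viscosities are positive, so it covers all the pairs considered in \cite{CL}. It also holds when $\nu_{11}$ or $\nu_{22}$ is the only positive viscosity. The theorem does not cover \eqref{Six} when the only positive viscosity is $\nu_{12}$ or $\nu_{21}$, and it says nothing when $\mathcal{V}=0$ or $K=0$.
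\end{rem}

\begin{rem}
The new part of the theorem is Case (II) of Lemma \ref{Lcoef} with $\mu\neq\nu$. For $\mu=\nu$ the dissipation is that of \cite{CW13}. Case (I) follows from standard energy estimates, and several instances of it are known. The growth rate $\sqrt{r\log r}$ and the frequency splitting of the pressure in Proposition \ref{P4} go back to \cite{CW13}; see also \cite{LY}. When $\gamma\neq0$ the temperature has no maximum principle. As in Ye \cite{Ye}, we replace it by a bound on the growth of $\|\theta\|_{L^{r}}$ and a logarithmic interpolation inequality.
\end{rem}

The paper is organized as follows. Section \ref{S2} reduces the coefficients to two cases and collects the inequalities that we need. Section \ref{S3} contains the \emph{a priori} estimates and the proofs of existence and uniqueness. Appendix \ref{app} deals with regular data.

\vskip .3in
\section{Preliminaries}\label{S2}

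We write $\|\cdot\|$ for the norm of $L^{2}(\R^{2})$. In $L^{p}_{x_{1}}L^{q}_{x_{2}}$ the norm in $x_{2}$ is taken first. We set $\nabla^{\perp}=(-\partial_{2},\partial_{1})$, $\omega=\curl u=\partial_{1}u_{2}-\partial_{2}u_{1}$, $\Lambda=(-\Delta)^{\frac12}$ and $R_{j}=\partial_{j}\Lambda^{-1}$. The Leray projector is $\mathbb{P}=I+\nabla(-\Delta)^{-1}\dv$. We use the usual inhomogeneous Littlewood-Paley blocks $\Delta_{j}$, $j\geq-1$, with $\Delta_{j}=\varphi(2^{-j}D)$ for $j\geq0$, the cut-offs $S_{N}=\sum_{j<N}\Delta_{j}$, and Bernstein's inequalities \cite{BCD}. We also recall that
\begin{equation}\label{sqrt}
\|h\|_{L^{r}}\leq C\sqrt{r}\,\|h\|_{H^{1}},\qquad 2\leq r<\infty.
\end{equation}

An orthogonal change of coordinates only changes $\mathcal{V}$, $K$, $F$ and $\gamma$ in \eqref{BB}, and it preserves the assumptions on $F$. We use this to normalize the dissipation.

\begin{lemma}\label{Lcoef}
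Assume the hypotheses of Theorem \ref{Th1}. For divergence-free $u$ one has $\mathbb{P}\mathcal{V}u=-\cL u$, where $\cL$ has the symbol $m(\xi)=Q(\xi)/|\xi|^{2}$ and $Q$ is a quartic form. There are $c>0$ and an orthonormal basis $(b_{1},b_{2})$ such that
\begin{equation}\label{Qlow}
Q(\xi)\geq c\,(b_{1}\cdot\xi)^{2}(b_{2}\cdot\xi)^{2}.
\end{equation}
After an orthogonal change of coordinates, $K\xi\cdot\xi\geq\kappa\xi_{2}^{2}$ for some $\kappa>0$, and one of the following holds:
\begin{itemize}
\item[(I)] $m(\xi)+K\xi\cdot\xi\geq c|\xi|^{2}$ for some $c>0$;
\item[(II)] $Q(\xi)=\nu\xi_{1}^{2}\xi_{2}^{2}+\mu\xi_{2}^{4}$ with $\nu>0$ and $\mu\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
A divergence-free field has $\widehat{u}$ parallel to $\xi^{\perp}=(-\xi_{2},\xi_{1})$. Projecting the symbol of $\mathcal{V}$ on this direction, we find in case (b)
$$Q=\nu_{21}\xi_{1}^{4}+(\nu_{11}+\nu_{22})\xi_{1}^{2}\xi_{2}^{2}+\nu_{12}\xi_{2}^{4},$$
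so \eqref{Qlow} holds with the standard basis. In case (a) we find $Q=\mathbb{A}M:M$, where $M=\frac12(\xi^{\perp}\otimes\xi+\xi\otimes\xi^{\perp})$. By the spectral theorem,
$$Q=\lambda_{1}(\mathsf{E}_{1}:M)^{2}+\lambda_{2}(\mathsf{E}_{2}:M)^{2},\qquad\lambda_{1}>0,\quad\lambda_{2}\geq0,$$
for an orthonormal basis $\mathsf{E}_{1},\mathsf{E}_{2}$ of the trace-free symmetric matrices. Write $\sqrt2\,\mathsf{E}_{1}=b_{1}\otimes b_{1}-b_{2}\otimes b_{2}$. Then $(\mathsf{E}_{1}:M)^{2}=2(b_{1}\cdot\xi)^{2}(b_{2}\cdot\xi)^{2}$, which gives \eqref{Qlow}. If $\lambda_{2}>0$, then $Q(\xi)>0$ for all $\xi\neq0$.

Choose coordinates in which $K={\rm diag}(\kappa_{1},\kappa_{2})$ with $\kappa_{2}>0$. In case (b) this requires at most an exchange of $x_{1}$ and $x_{2}$. If $\kappa_{1}>0$ or $Q(1,0)>0$, then (I) follows by homogeneity. Suppose that $Q(1,0)=0$. In case (a) this forces $\lambda_{2}=0$ and makes $b_{1},b_{2}$ parallel to the axes, so (II) holds with $\mu=0$. In case (b) it forces $\nu_{21}=0$, hence $\nu_{11}+\nu_{22}>0$, and (II) holds again.
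\end{proof}

These coordinates are fixed from now on. For divergence-free $u$ we put
$$d=\partial_{2}u_{2}=-\partial_{1}u_{1},\qquad w=\partial_{2}u_{1},\qquad \ns(u)=b_{2}\cdot\partial_{b_{2}}u=-b_{1}\cdot\partial_{b_{1}}u,$$
where $\partial_{b}=b\cdot\nabla$. Plancherel's theorem and \eqref{Qlow} give
\begin{equation}\label{diss}
\|\ns(u)\|\leq C\|\cL^{\frac12}u\|,\quad \|\nabla\ns(u)\|\leq C\|\cL^{\frac12}\omega\|,\quad \|\partial_{b_{1}}\partial_{b_{2}}\omega\|\leq C\|\cL^{\frac12}\nabla\omega\|.
\end{equation}
In Case (II) we take $b_{j}=e_{j}$, so that $\ns(u)=d$.

The one-dimensional inequality $\sup h^{2}\leq\|h\|_{L^{2}(\R)}\|h'\|_{L^{2}(\R)}$ implies
\begin{equation}\label{mixed}
\int_{\R}\sup_{x_{1}}h^{2}\,dx_{2}\leq\|h\|\|\partial_{1}h\|,\qquad \int_{\R}\sup_{x_{2}}h^{2}\,dx_{1}\leq\|h\|\|\partial_{2}h\|.
\end{equation}
Hence we have the anisotropic Ladyzhenskaya inequality (compare \cite{CW11})
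\begin{equation}\label{prod}
\|gh\|^{2}\leq\|g\|\|\partial_{1}g\|\|h\|\|\partial_{2}h\|,
\end{equation}
which is valid in every orthonormal frame.

\vskip .1in
The next lemma concerns the nonlinear part of the pressure. Its first inequality is a special case of the estimates in \cite[Lemma 2.1 and Proposition 3.1]{LY}. We include the short proof.

\begin{lemma}\label{Lpress}
Let $u\in H^{2}$ be divergence free and let $\pi=\sum_{i,j}R_{i}R_{j}(u_{i}u_{j})$. Then
\begin{equation}\label{press}
\|\pi\|\leq C\|u\|\|d\|,\qquad \|\nabla\pi\|^{2}\leq4\big(\|u_{2}d\|^{2}+\|u_{2}w\|^{2}\big).
\end{equation}
\end{lemma}

\begin{proof}
The second inequality follows from $-\Delta\pi=2(d^{2}+w\,\partial_{1}u_{2})=2\dv(u_{2}\partial_{2}u)$. For the first, \eqref{prod} gives $\|u_{1}u_{2}\|\leq\|u\|\|d\|$. Next, $\int_{\R}\xi_{1}^{4}|\xi|^{-4}d\xi_{2}=C|\xi_{1}|$. We bound the Fourier transform in $x_{2}$ by the $L^{1}_{x_{2}}$ norm and use Minkowski's inequality to get
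$$\|R_{1}^{2}(u_{1}^{2})\|\leq C\int_{\R}\|u_{1}^{2}(\cdot,x_{2})\|_{\dot{H}^{\frac12}(\R)}\,dx_{2}.$$
On the line,
$$\|h^{2}\|_{\dot{H}^{\frac12}}^{2}\leq2\|h^{2}\|_{L^{2}}\|hh'\|_{L^{2}}\leq2\|h\|_{L^{2}}^{2}\|h'\|_{L^{2}}^{2}.$$
Thus $\|R_{1}^{2}(u_{1}^{2})\|\leq C\|u_{1}\|\|\partial_{1}u_{1}\|$. The term $R_{2}^{2}(u_{2}^{2})$ is symmetric.
\end{proof}

We use logarithmic interpolation in the following form.

\begin{lemma}\label{Llog}
There is an absolute constant $C$ such that, for all $r\geq2$ and all integers $N\geq1$,
\begin{equation}\label{logint}
\|h\|_{L^{\infty}}^{2}\leq C2^{\frac{4N}{r}}\|h\|_{L^{r}}^{2}+C2^{-N}\big(\|\nabla h\|^{2}+\|\nabla\partial_{2}h\|^{2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Bernstein's inequality to $S_{N}h$. For $h-S_{N}h$, use Fourier inversion, the Cauchy-Schwarz inequality and
$$\int_{|\xi|\geq2^{N-1}}\frac{d\xi}{|\xi|^{2}(1+\xi_{2}^{2})}\leq C\int_{\R}\frac{d\xi_{1}}{4^{N}+\xi_{1}^{2}}\leq C2^{-N}.\qedhere$$
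\end{proof}

The last lemma serves both for uniqueness and for higher regularity.

\begin{lemma}\label{Ltri}
Let $\epsilon>0$, and assume that the norms below are finite.

{\rm(i)} Let $u$ be divergence free. Let $V$ be a vector field with components $V_{k}=V\cdot b_{k}$, and let $H$ be either $\|\partial_{b_{1}}V_{1}\|+\|\partial_{b_{2}}V_{2}\|$ or $\|\partial_{b_{2}}V_{1}\|+\|\partial_{b_{1}}V_{2}\|$. Then
$$\Big|\int(V\cdot\nabla u)\cdot V\,dx\Big|\leq\epsilon H^{2}+C_{\epsilon}\big(1+\|\nabla u\|^{2}+\|\ns(u)\|_{H^{1}}^{2}\big)\|V\|^{2}.$$

{\rm(ii)} For scalar functions $\phi,\theta,h$,
$$\Big|\int(\nabla^{\perp}\phi\cdot\nabla\theta)h\,dx\Big|\leq\epsilon\|\partial_{2}h\|^{2}+C_{\epsilon}\big(1+\|\nabla\theta\|^{2}+\|\partial_{2}\theta\|_{H^{1}}^{2}\big)\big(\|\phi\|_{H^{1}}^{2}+\|h\|^{2}\big).$$
\end{lemma}

\begin{proof}
(i) We have
$$(V\cdot\nabla u)\cdot V=\ns(u)(V_{2}^{2}-V_{1}^{2})+(b_{1}\cdot\partial_{b_{2}}u+b_{2}\cdot\partial_{b_{1}}u)V_{1}V_{2}.$$
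By \eqref{prod} in the frame $(b_{1},b_{2})$, $\|\ns(u)V_{k}\|\leq\|\ns(u)\|_{H^{1}}\|V\|^{\frac12}H^{\frac12}$ and $\|V_{1}V_{2}\|\leq\|V\|H$. The Cauchy-Schwarz and Young inequalities finish the proof.

(ii) After an integration by parts in $x_{2}$, the integral equals
$$\int\big(\partial_{1}\phi\,\partial_{2}\theta\,h+\phi\,\partial_{1}\partial_{2}\theta\,h+\phi\,\partial_{1}\theta\,\partial_{2}h\big)\,dx.$$
We apply \eqref{prod} to $\partial_{2}\theta\,h$, $\phi h$ and $\phi\,\partial_{1}\theta$. This bounds the integral by
$$C\|\phi\|_{H^{1}}\Big(\|\partial_{2}\theta\|_{H^{1}}\|h\|^{\frac12}\|\partial_{2}h\|^{\frac12}+\|\nabla\theta\|^{\frac12}\|\nabla\partial_{2}\theta\|^{\frac12}\|\partial_{2}h\|\Big),$$
and we conclude by Young's inequality.
\end{proof}

\vskip .3in
\section{The proof of Theorem \ref{Th1}}\label{S3}

We derive the \emph{a priori} estimates first, then construct a solution, and finally prove uniqueness. With $\pi$ as in Lemma \ref{Lpress}, the velocity equation reads
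\begin{equation}\label{proj}
\partial_{t}u+u\cdot\nabla u+\nabla\pi+\cL u=\mathbb{P}F(\theta).
\end{equation}

\subsection{\emph{A priori} estimates}
In this subsection $(u,\theta)\in\mathcal{C}([0,T);H^{3})$ is a solution of \eqref{BB} and $T<\infty$. All estimates hold for $0\leq t<T$. Unless stated otherwise, $C$ depends only on the coefficients, on $T$ and on an upper bound for $\|(u_{0},\theta_{0})\|_{H^{1}}$. It never depends on the parameters $r$, $j$ and $N$.

\begin{Pros}\label{P1}
We have
\begin{equation}\label{energy}
\|u(t)\|^{2}+\|\theta(t)\|^{2}+\int_{0}^{t}\big(\|\cL^{\frac12}u\|^{2}+\|K^{\frac12}\nabla\theta\|^{2}\big)\,d\tau\leq C,
\end{equation}
\begin{equation}\label{thetar}
\frac{d}{dt}\|\theta\|_{L^{r}}\leq|\gamma|\,\|u\|_{L^{r}},\qquad2\leq r<\infty.
\end{equation}
\end{Pros}

\begin{proof}
For \eqref{energy}, test the equations with $u$ and $\theta$, and use $|F(\theta)|\leq C|\theta|$ and Gronwall's inequality. For \eqref{thetar}, test the temperature equation with $|\theta|^{r-2}\theta$.
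\end{proof}

The next three propositions concern Case (II). There $\Psi=1+\|d\|^{2}+\|\partial_{2}\theta\|^{2}$ satisfies $\int_{0}^{T}\Psi\,dt\leq C$, by \eqref{diss} and \eqref{energy}.

We begin by rewriting the equation for $u_{2}$. Since $m=\nu\xi_{2}^{2}+(\mu-\nu)\xi_{2}^{4}/|\xi|^{2}$,
$$\cL u_{2}=-\nu\partial_{2}^{2}u_{2}+\partial_{2}q,\qquad q=(\mu-\nu)R_{2}^{2}d.$$
The identity $(-\Delta)^{-1}=(1-\Delta)^{-1}+(1-\Delta)^{-1}(-\Delta)^{-1}$ gives $(\mathbb{P}F(\theta))_{2}=f-\partial_{2}\rho$, where
$$\rho=-(1-\Delta)^{-1}\dv F(\theta),\qquad f=F_{2}(\theta)+\sum_{k}(1-\Delta)^{-1}R_{2}R_{k}F_{k}(\theta).$$
Therefore
\begin{equation}\label{u2eq}
\partial_{t}u_{2}+u\cdot\nabla u_{2}-\nu\partial_{2}^{2}u_{2}=-\partial_{2}P+f,\qquad P=\pi+q+\rho.
\end{equation}
By \eqref{energy} and the embedding $H^{2}\hookrightarrow L^{2}\cap L^{\infty}$,
\begin{equation}\label{frho}
\|\rho\|_{H^{1}}\leq C,\qquad\|f\|_{L^{r}}\leq C(1+\|\theta\|_{L^{r}}),\quad 2\leq r<\infty.
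\end{equation}
The following proposition is the main estimate of the paper.

\begin{Pros}\label{P2}
In Case {\rm(II)},
\begin{equation}\label{key}
\|\partial_{2}u_{1}(t)\|+\|q(t)\|+\|u_{2}(t)\|_{L^{4}}+\|\theta(t)\|_{L^{4}}+\int_{0}^{t}\|P\|_{H^{1}}^{2}\,d\tau\leq C.
\end{equation}
\end{Pros}

\begin{proof}
Set
$$W=\|w\|^{2},\qquad X=\|u_{2}\|_{L^{4}}^{4}+\|\theta\|_{L^{4}}^{4},\qquad\Phi=1+W+X,$$
$$J=\|\Lambda^{-1}\partial_{1}\partial_{2}w\|,\qquad G=\|u_{2}d\|.$$
Because $\partial_{1}w=-\partial_{2}d$, we have $|\xi_{1}||\widehat{w}|=|\xi_{2}||\widehat{d}|$. Hence $|\widehat{q}|=|\mu-\nu|\,|\xi_{1}\xi_{2}||\xi|^{-2}|\widehat{w}|$, and
\begin{equation}\label{qbound}
\|q\|\leq C\min\{\|d\|,\|w\|\},\qquad\|\nabla q\|=|\mu-\nu|\,J.
\end{equation}

\emph{Step 1.} We claim that, for every $\epsilon>0$,
\begin{equation}\label{u2w}
\|u_{2}w\|^{2}\leq\epsilon(J^{2}+G^{2})+C_{\epsilon}\Psi\Phi.
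\end{equation}
Write $w=w^{\flat}+w^{\sharp}$, where $\widehat{w^{\flat}}$ is the restriction of $\widehat{w}$ to $\{|\xi_{1}|\leq|\xi_{2}|\}$. Then $\|\partial_{1}w^{\flat}\|\leq\sqrt2\,J$ and $\|\partial_{2}w^{\sharp}\|\leq\sqrt2\,J$. By \eqref{prod} and \eqref{energy},
\begin{equation}\label{flat}
\|u_{2}w^{\flat}\|^{2}\leq\|w^{\flat}\|\|\partial_{1}w^{\flat}\|\|u_{2}\|\|d\|\leq CJ\,\|d\|W^{\frac12}.
\end{equation}
On $\{|\xi_{1}|>|\xi_{2}|\}$ we have $|\widehat{w}|\leq|\widehat{d}|$, so that
$$|\xi_{1}|^{\frac12}|\widehat{w}|^{2}=|\xi_{2}|^{\frac12}|\widehat{w}|^{\frac32}|\widehat{d}|^{\frac12}\leq\big(|\xi_{2}||\widehat{w}|\big)^{\frac12}|\widehat{w}|^{\frac12}|\widehat{d}|.$$
Minkowski's inequality, the embedding $\dot{H}^{\frac14}(\R)\hookrightarrow L^{4}(\R)$ in the variable $x_{1}$, and H\"older's inequality in $\xi$ now give
$$\|w^{\sharp}\|_{L^{4}_{x_{1}}L^{2}_{x_{2}}}^{2}\leq C\big\||\partial_{1}|^{\frac14}w^{\sharp}\big\|^{2}\leq CJ^{\frac12}W^{\frac14}\|d\|.$$
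By \eqref{mixed}, $\|u_{2}^{2}\|_{L^{2}_{x_{1}}L^{\infty}_{x_{2}}}^{2}\leq2X^{\frac12}G$. Thus
\begin{equation}\label{sharp}
\|u_{2}w^{\sharp}\|^{2}\leq\|u_{2}^{2}\|_{L^{2}_{x_{1}}L^{\infty}_{x_{2}}}\|w^{\sharp}\|_{L^{4}_{x_{1}}L^{2}_{x_{2}}}^{2}\leq C(JG)^{\frac12}\|d\|(XW)^{\frac14}.
\end{equation}
Young's inequality turns \eqref{flat} and \eqref{sharp} into \eqref{u2w}. Combining \eqref{u2w} with \eqref{press}, \eqref{frho} and \eqref{qbound}, we also obtain
\begin{equation}\label{Pbound}
\|P\|^{2}\leq C\Psi,\qquad\|\nabla P\|^{2}\leq C(J^{2}+G^{2})+C\Psi\Phi.
\end{equation}

\emph{Step 2.} Since $\partial_{2}u\cdot\nabla u_{1}=w\dv u=0$, the shear satisfies
$$\partial_{t}w+u\cdot\nabla w+\cL w=-\partial_{1}\partial_{2}\pi+\partial_{2}(\mathbb{P}F(\theta))_{1}.$$
We have $\int w\cL w\,dx\geq\nu J^{2}$ and $|\int w\,\partial_{1}\partial_{2}\pi\,dx|\leq\|\nabla\pi\|J$. The last term of the equation has $L^{2}$ norm at most $C\|\partial_{2}\theta\|$. Hence
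$$W'+\nu J^{2}\leq\nu^{-1}\|\nabla\pi\|^{2}+C\Psi\Phi.$$
We use \eqref{press} and \eqref{u2w} with a small $\epsilon$. This gives a constant $C_{1}$ such that
\begin{equation}\label{Wineq}
W'+\frac{\nu}{2}J^{2}\leq C_{1}G^{2}+C\Psi\Phi.
\end{equation}

\emph{Step 3.} Testing \eqref{u2eq} with $u_{2}^{3}$ and using \eqref{frho}, we get
$$\frac14\frac{d}{dt}\|u_{2}\|_{L^{4}}^{4}+3\nu G^{2}=3\int Pu_{2}^{2}d\,dx+\int fu_{2}^{3}\,dx\leq\frac{3\nu}{2}G^{2}+C\|Pu_{2}\|^{2}+C\Phi.$$
By \eqref{prod} and \eqref{Pbound}, for every $\epsilon>0$,
$$\|Pu_{2}\|^{2}\leq\|P\|_{L^{4}}^{2}X^{\frac12}\leq\|P\|\|\nabla P\|X^{\frac12}\leq\epsilon(J^{2}+G^{2})+C_{\epsilon}\Psi\Phi.$$
Moreover, \eqref{prod} gives $\|u_{1}\|_{L^{4}}^{4}\leq\|u_{1}\|^{2}\|d\|\|w\|\leq C\Psi\Phi$. So \eqref{thetar} implies $\frac{d}{dt}\|\theta\|_{L^{4}}^{4}\leq C\Psi\Phi$. Altogether, for every $\epsilon>0$,
\begin{equation}\label{Xineq}
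X'+6\nu G^{2}\leq\epsilon(J^{2}+G^{2})+C_{\epsilon}\Psi\Phi.
\end{equation}

Define $\beta$ by $6\nu\beta=C_{1}+2$, and then choose $\epsilon$ with $\epsilon\beta\leq\min\{1,\nu/4\}$. Adding $\beta$ times \eqref{Xineq} to \eqref{Wineq}, we arrive at
$$(W+\beta X)'+\frac{\nu}{4}J^{2}+G^{2}\leq C\Psi\,(1+W+\beta X).$$
Gronwall's inequality bounds $W$, $X$ and $\int_{0}^{t}(J^{2}+G^{2})\,d\tau$. The bounds for $q$ and $P$ follow from \eqref{qbound} and \eqref{Pbound}.
\end{proof}

We record some consequences of \eqref{key}. Put $a(t)=\|P(t)\|_{H^{1}}^{2}$, so that $\int_{0}^{T}a\,dt\leq C$. Since $\|\nabla u_{1}\|^{2}=\|d\|^{2}+\|w\|^{2}$, the component $u_{1}$ is bounded in $L^{2}(0,T;H^{1})$. Then \eqref{sqrt}, \eqref{thetar} and \eqref{frho} give
\begin{equation}\label{fr}
\|\theta(t)\|_{L^{r}}^{2}+\|f(t)\|_{L^{r}}^{2}\leq Cr+C\int_{0}^{t}\|u_{2}\|_{L^{r}}^{2}\,d\tau,\qquad 2\leq r<\infty.
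\end{equation}
For $r\geq4$ let $Y=\|u_{2}\|_{L^{r}}^{r}$ and $Z=(1+Y)^{\frac2r}$. Test \eqref{u2eq} with $|u_{2}|^{r-2}u_{2}$, integrate the term $\partial_{2}P$ by parts, and use Young's inequality. This yields
\begin{equation}\label{Lr}
Y'+\nu\big\|\partial_{2}|u_{2}|^{\frac r2}\big\|^{2}\leq\frac{r^{2}}{2\nu}\int P^{2}|u_{2}|^{r-2}\,dx+r\|f\|_{L^{r}}Y^{1-\frac1r}.
\end{equation}

The bound on $\|q\|$ in \eqref{key} only implies $\|\Delta_{j}q\|_{L^{\infty}}\leq C2^{j}$. This is just too weak for the high frequencies of $P$ in \eqref{Lr}. The next proposition improves the exponent.

\begin{Pros}\label{P3}
In Case {\rm(II)} there is a constant $C$, which depends also on an upper bound for $\|\nabla d(0)\|$, such that
\begin{equation}\label{gain}
\|\Delta_{j}P(t)\|_{L^{\infty}}\leq C2^{\frac{19}{20}j},\qquad j\geq0.
\end{equation}
\end{Pros}

\begin{proof}
Take $r=8$ in \eqref{Lr}. We have $\int P^{2}u_{2}^{6}\,dx\leq\|P\|_{L^{8}}^{2}Y^{\frac34}\leq CaY^{\frac34}$. With \eqref{fr} this gives
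$$Z'\leq C\Big(1+a+Z+\int_{0}^{t}Z\,d\tau\Big),$$
so $\|u_{2}\|_{L^{8}}\leq C$. Incompressibility gives $u_{1}=R_{1}R_{2}u_{2}-R_{2}^{2}u_{1}$, and
$$\|R_{2}^{2}u_{1}\|_{H^{1}}\leq\|u_{1}\|+\|w\|\leq C.$$
Hence $\|u\|_{L^{8}}\leq C$. Together with \eqref{key}, this shows that
\begin{equation}\label{L4}
\|u\otimes u\|_{L^{4}}+\|\pi\|_{L^{4}}+\|F(\theta)\|_{L^{4}}\leq C.
\end{equation}
By Bernstein's inequality and \eqref{frho}, $\|\Delta_{j}(\pi+\rho)\|_{L^{\infty}}\leq C2^{\frac j2}$. It remains to estimate $q$.

We apply $(\mu-\nu)\Delta_{j}R_{2}^{2}\partial_{2}$ to the second component of
$$\partial_{t}u+\cL u=\mathbb{P}\big(F(\theta)-\dv(u\otimes u)\big).$$
The symbols involved are homogeneous and smooth away from the origin. So we obtain
\begin{equation}\label{qeq}
(\partial_{t}+\cL)\Delta_{j}q=4^{j}\sum_{k,l}\sigma_{kl}(2^{-j}D)(u_{k}u_{l})+2^{j}\sum_{k}\sigma_{k}(2^{-j}D)F_{k}(\theta),
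\end{equation}
where $\sigma_{kl},\sigma_{k}\in C_{0}^{\infty}(\R^{2}\setminus\{0\})$ do not depend on $j$.

Let $\sigma\in C_{0}^{\infty}(\R^{2}\setminus\{0\})$ and $s\geq0$. The operator $e^{-s\cL}\sigma(2^{-j}D)$ is the convolution with $4^{j}k(2^{j}x)$, where $\widehat{k}=e^{-4^{j}sm}\sigma$. As $m$ is nonnegative and smooth on the support of $\sigma$,
$$\|k\|_{L^{\frac43}}\leq C\|(1+|x|)k\|\leq C\|\widehat{k}\|_{H^{1}}\leq C(1+4^{j}s).$$
Consequently,
\begin{equation}\label{semi1}
\|e^{-s\cL}\sigma(2^{-j}D)h\|_{L^{\infty}}\leq C2^{\frac j2}(1+4^{j}s)\|h\|_{L^{4}}.
\end{equation}
Also $m\geq\frac{\nu}{2}\min\{\xi_{1}^{2},\xi_{2}^{2}\}$, which gives $\|e^{-\lambda m}\varphi\|\leq C\lambda^{-\frac14}$ for $\lambda>0$. Consequently,
\begin{equation}\label{semi2}
\|e^{-\lambda4^{-j}\cL}\Delta_{j}h\|_{L^{\infty}}\leq C2^{j}\lambda^{-\frac14}\|h\|.
\end{equation}

Let $\lambda=2^{\frac j5}$ and $t_{1}=\max\{0,t-\lambda4^{-j}\}$. We use Duhamel's formula for \eqref{qeq} on $[t_{1},t]$. By \eqref{L4} and \eqref{semi1}, the source contributes at most
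$$C\lambda4^{-j}\cdot4^{j}\cdot2^{\frac j2}(1+\lambda)\leq C2^{\frac{9}{10}j}$$
in $L^{\infty}$. If $t_{1}>0$, then \eqref{semi2} and \eqref{key} bound the free term by $C2^{j}\lambda^{-\frac14}=C2^{\frac{19}{20}j}$. If $t_{1}=0$, Bernstein's inequality bounds it by $C2^{j}\|\Delta_{j}q(0)\|\leq C\|\nabla d(0)\|$. This proves \eqref{gain}.
\end{proof}

\begin{Pros}\label{P4}
In Case {\rm(II)} there is a constant $C$, with the same dependence as in Proposition \ref{P3}, such that
\begin{equation}\label{rlogr}
\|u_{2}(t)\|_{L^{r}}^{2}+\|\theta(t)\|_{L^{r}}^{2}\leq Cr\log r,\qquad4\leq r<\infty.
\end{equation}
\end{Pros}

\begin{proof}
Let $N=\lceil60\log_{2}r\rceil$, and write $P=\overline{P}+\widetilde{P}$ with $\overline{P}=S_{N}P$. Bernstein's inequality and the Cauchy-Schwarz inequality give $\|\overline{P}\|^{2}+\|\overline{P}\|_{L^{\infty}}^{2}\leq CNa$. Hence
\begin{equation}\label{low}
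\int\overline{P}^{2}|u_{2}|^{r-2}\,dx\leq\|\overline{P}\|_{L^{r}}^{2}Y^{1-\frac2r}\leq Ca\log r\;Y^{1-\frac2r}.
\end{equation}

For $j\geq0$, \eqref{mixed} gives $\|\Delta_{j}P\|_{L^{\infty}_{x_{1}}L^{2}_{x_{2}}}^{2}\leq C2^{-j}a$. By \eqref{gain},
$$\|\Delta_{j}P\|_{L^{\infty}_{x_{1}}L^{3}_{x_{2}}}^{3}\leq\|\Delta_{j}P\|_{L^{\infty}_{x_{1}}L^{2}_{x_{2}}}^{2}\|\Delta_{j}P\|_{L^{\infty}}\leq C2^{-\frac{j}{20}}a.$$
Summing the norms over $j\geq N$, we find
$$r^{3}\|\widetilde{P}\|_{L^{\infty}_{x_{1}}L^{3}_{x_{2}}}^{3}\leq Cr^{3}2^{-\frac{N}{20}}a\leq Ca.$$
Clearly also $r^{2}\|\widetilde{P}\|^{2}\leq Cr^{2}4^{-N}a\leq Ca$. Let $h=|u_{2}|^{\frac r2}$, so that $\|h\|^{2}=Y$ and $|u_{2}|^{r-2}\leq1+h^{2}$. The one-dimensional Gagliardo-Nirenberg inequality gives $\|h\|_{L^{2}_{x_{1}}L^{6}_{x_{2}}}^{2}\leq\|h\|^{\frac43}\|\partial_{2}h\|^{\frac23}$. Therefore
\begin{align}
\frac{r^{2}}{\nu}\int\widetilde{P}^{2}|u_{2}|^{r-2}\,dx&\leq Cr^{2}\|\widetilde{P}\|^{2}+Cr^{2}\|\widetilde{P}\|_{L^{\infty}_{x_{1}}L^{3}_{x_{2}}}^{2}Y^{\frac23}\|\partial_{2}h\|^{\frac23}\nonumber\\
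&\leq\nu\|\partial_{2}h\|^{2}+Ca(1+Y).\label{high}
\end{align}

We insert \eqref{low} and \eqref{high} into \eqref{Lr} and get
$$Y'\leq Ca(1+Y)+Ca\,r^{2}\log r\;Y^{1-\frac2r}+r\|f\|_{L^{r}}Y^{1-\frac1r}.$$
For $Z=(1+Y)^{\frac2r}$ this gives, in view of \eqref{fr},
$$Z'\leq CaZ+Ca\,r\log r+2\|f\|_{L^{r}}Z^{\frac12}\leq C(1+a)\Big(r\log r+Z+\int_{0}^{t}Z\,d\tau\Big).$$
By \eqref{sqrt}, $Z(0)\leq Cr$. Gronwall's inequality yields $Z\leq Cr\log r$, and \eqref{fr} gives the bound for $\theta$.
\end{proof}

We can now close the $H^{1}$ estimate in both cases. Put
$$E=16+\|\omega\|^{2}+\|\nabla\theta\|^{2},\qquad B=\|\cL^{\frac12}\omega\|^{2}+\sum_{i}\|K^{\frac12}\nabla\partial_{i}\theta\|^{2}.$$

\begin{Pros}\label{P5}
In Cases {\rm(I)} and {\rm(II)} there is a constant $C$, depending only on the coefficients, on $T$ and on an upper bound for $\|(u_{0},\theta_{0})\|_{H^{1}}$, such that
\begin{equation}\label{H1}
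E(t)+\int_{0}^{t}B\,d\tau\leq C.
\end{equation}
\end{Pros}

\begin{proof}
The vorticity satisfies
\begin{equation}\label{vort}
\partial_{t}\omega+u\cdot\nabla\omega+\cL\omega=\curl F(\theta).
\end{equation}
Testing \eqref{vort} with $\omega$ and the temperature equation with $-\Delta\theta$, we obtain
\begin{equation}\label{EB}
\frac12E'+B\leq CE+|I_{1}|+|I_{2}|,
\end{equation}
where
$$I_{1}=\int d\,\big((\partial_{1}\theta)^{2}-(\partial_{2}\theta)^{2}\big)\,dx,\qquad I_{2}=\int(\partial_{1}u_{2}+w)\,\partial_{1}\theta\,\partial_{2}\theta\,dx.$$
Note that $\|\nabla\partial_{2}\theta\|^{2}\leq CB$. An integration by parts in $x_{2}$ gives
\begin{equation}\label{I1}
|I_{1}|\leq C\|u_{2}\nabla\theta\|B^{\frac12}.
\end{equation}

\emph{Case} (I). Here $|\xi|\leq Cm(\xi)^{\frac12}+C|K^{\frac12}\xi|$. By Plancherel's theorem and the chain rule,
$$\Big|\int\omega\curl F(\theta)\,dx\Big|\leq C\|\cL^{\frac12}\omega\|\|\theta\|+C\|\omega\|\|K^{\frac12}\nabla\theta\|.$$
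So \eqref{vort} and \eqref{energy} give $\|u\|_{H^{1}}\leq C$. Then \eqref{prod} yields $\|u_{2}\nabla\theta\|\leq CE^{\frac14}B^{\frac14}$ and
$$|I_{2}|\leq C\|\partial_{1}\theta\,\partial_{2}\theta\|\leq CE^{\frac12}B^{\frac12}.$$
Hence $E'+B\leq CE$, and \eqref{H1} follows.

\emph{Case} (II). Now $\|\nabla d\|^{2}\leq CB$ by \eqref{diss}. We integrate by parts in $x_{2}$ in the first part of $I_{2}$, and in $x_{1}$ in the second. Using $\partial_{1}w=-\partial_{2}d$, we get
$$I_{2}=\int\theta\,\big(\partial_{2}d\,\partial_{2}\theta-\partial_{1}d\,\partial_{1}\theta-(\partial_{1}u_{2}+w)\,\partial_{1}\partial_{2}\theta\big)\,dx.$$
Thus $|I_{2}|\leq C\|\theta\|_{L^{\infty}}E^{\frac12}B^{\frac12}$. With \eqref{EB} and \eqref{I1}, this gives
$$E'+B\leq C\big(1+\|u_{2}\|_{L^{\infty}}^{2}+\|\theta\|_{L^{\infty}}^{2}\big)E.$$
We apply \eqref{logint} to $u_{2}$ and to $\theta$. For all $r\geq2$ and $N\geq1$,
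$$E'+B\leq CE+C2^{\frac{4N}{r}}\big(\|u_{2}\|_{L^{r}}^{2}+\|\theta\|_{L^{r}}^{2}\big)E+C_{2}2^{-N}E(E+B).$$
At each time, let $N$ be the smallest integer with $N\geq4$ and $2^{N}\geq2C_{2}E$. Then $2^{N}\leq CE$, and
\begin{equation}\label{Efinal}
E'+\frac12B\leq CE+C2^{\frac{4N}{r}}\big(\|u_{2}\|_{L^{r}}^{2}+\|\theta\|_{L^{r}}^{2}\big)E,\qquad r\geq2.
\end{equation}

First take $r=2$. By \eqref{energy}, $E'+\frac12B\leq CE^{3}$. So there is $T_{0}>0$, with the same dependence as $C$, such that \eqref{H1} holds for $t<\min\{T_{0},T\}$. If $T\leq T_{0}$ we are done. Otherwise there is $t_{0}\in(0,T_{0})$ with $E(t_{0})+B(t_{0})\leq C$. In particular, $\|\nabla d(t_{0})\|\leq C$.

We apply Proposition \ref{P4} with $t_{0}$ as the initial time, and take $r=N$ in \eqref{Efinal}. Since $N\leq C\log E$ and $\log\log E\geq1$,
$$E'+\frac12B\leq CE\log E\,\log\log E\qquad\mbox{on }[t_{0},T).$$
Thus $(\log\log\log E)'\leq C$. This bounds $E$, and one more integration bounds $\int B\,d\tau$.
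\end{proof}

\subsection{Existence}
Let $(u^{(n)},\theta^{(n)})$ be the solution of \eqref{BB} with the data $(S_{n}u_{0},S_{n}\theta_{0})$. It is global and smooth by Theorem \ref{ThA}, whose proof uses only the \emph{a priori} estimates above. The data are bounded in $H^{1}$. By Propositions \ref{P1} and \ref{P5}, for every $T>0$ the sequence is bounded in $L^{\infty}(0,T;H^{1})$, and $\cL^{\frac12}u^{(n)}$ and $K^{\frac12}\nabla\theta^{(n)}$ are bounded in $L^{2}(0,T;H^{1})$.

Since $H^{1}\hookrightarrow L^{4}$, the products $u^{(n)}\otimes u^{(n)}$ and $u^{(n)}\theta^{(n)}$ are bounded in $L^{\infty}(0,T;L^{2})$. The equations then bound the time derivatives in $L^{\infty}(0,T;H^{-1})$. By the Aubin-Lions lemma and a diagonal argument, a subsequence converges in $\mathcal{C}([0,T];L^{2}_{loc})$ for every $T$. The products and $F(\theta^{(n)})$ therefore converge weakly in $L^{2}((0,T)\times\R^{2})$.

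The limit $(u,\theta)$ solves \eqref{BB} with the data $(u_{0},\theta_{0})$, and it inherits the bounds. It lies in $L^{2}(0,T;H^{1})$ and has a time derivative in $L^{2}(0,T;H^{-1})$. So it is continuous with values in $L^{2}$ \cite[Chapter III, Lemma 1.2]{Te}. This proves the existence of a solution in the class \eqref{class}.

\subsection{Uniqueness}
Let $(u,\theta)$ and $(\widetilde{u},\widetilde{\theta})$ be two solutions in the class \eqref{class} with the same data. Set $\delta u=u-\widetilde{u}$, $\delta\theta=\theta-\widetilde{\theta}$ and $U=\|\delta u\|^{2}+\|\delta\theta\|^{2}$. The time derivatives lie in $L^{2}_{loc}(\R_{+};H^{-1})$, so the energy identity is legitimate. It gives
\begin{align*}
\frac12U'+\|\cL^{\frac12}\delta u\|^{2}+\kappa\|\partial_{2}\delta\theta\|^{2}\leq CU&+\Big|\int(\delta u\cdot\nabla\widetilde{u})\cdot\delta u\,dx\Big|\\
&+\Big|\int(\delta u\cdot\nabla\widetilde{\theta})\,\delta\theta\,dx\Big|.
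\end{align*}
To the first integral we apply Lemma \ref{Ltri}(i) with $V=\delta u$. Here $H=2\|\ns(\delta u)\|\leq C\|\cL^{\frac12}\delta u\|$ by \eqref{diss}. In the second integral we write
$$\delta u=\Delta_{-1}\delta u+\nabla^{\perp}\phi,\qquad\|\Delta_{-1}\delta u\|_{L^{\infty}}+\|\phi\|_{H^{1}}\leq C\|\delta u\|.$$
The low frequencies contribute at most $C\|\nabla\widetilde{\theta}\|U$, and Lemma \ref{Ltri}(ii) applies to the rest. Taking $\epsilon$ small, we obtain
$$U'\leq C\big(1+\|\nabla\widetilde{u}\|^{2}+\|\nabla\widetilde{\theta}\|^{2}+\|\ns(\widetilde{u})\|_{H^{1}}^{2}+\|\partial_{2}\widetilde{\theta}\|_{H^{1}}^{2}\big)U.$$
The coefficient is locally integrable by \eqref{class} and \eqref{diss}. Since $U(0)=0$, we have $U\equiv0$. The proof of Theorem \ref{Th1} is complete.

\vskip .3in
\appendix
\section{The system \eqref{BB} with regular initial data}\label{app}

\begin{thm}\label{ThA}
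Let the coefficients be as in Theorem \ref{Th1}. Let $s\geq3$ be an integer, and let $u_{0},\theta_{0}\in H^{s}(\R^{2})$ with $\dv u_{0}=0$. Then \eqref{BB} has a unique global solution $(u,\theta)\in\mathcal{C}(\R_{+};H^{s}(\R^{2}))$.
\end{thm}

\begin{proof}
The dissipative terms are nonnegative Fourier multipliers. The classical energy method \cite[Chapter 3]{MB} therefore gives a unique maximal solution in $\mathcal{C}([0,T);H^{s})$, whose $H^{s}$ norm is unbounded if $T<\infty$. It satisfies
\begin{equation}\label{Hs}
\frac{d}{dt}\|(u,\theta)\|_{H^{s}}^{2}\leq C\big(1+\|\nabla u\|_{L^{\infty}}+\|\nabla\theta\|_{L^{\infty}}\big)\|(u,\theta)\|_{H^{s}}^{2},
\end{equation}
where $C$ depends on a bound for $\|\theta\|_{L^{\infty}}$. Suppose that $T<\infty$. By Propositions \ref{P1} and \ref{P5} and by \eqref{diss}, $(u,\theta)$ is bounded in $H^{1}$, and
$$\Psi_{1}=1+\|\ns(u)\|_{H^{1}}^{2}+\|\partial_{2}\theta\|_{H^{1}}^{2}\in L^{1}(0,T).$$
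Let
$$E_{2}=1+\|\nabla\omega\|^{2}+\|\Delta\theta\|^{2},\qquad B_{2}=\|\partial_{b_{1}}\partial_{b_{2}}\omega\|^{2}+\|\partial_{2}\Delta\theta\|^{2}.$$
We test \eqref{vort} with $-\Delta\omega$. We also apply $\Delta$ to the temperature equation and test it with $\Delta\theta$. Note that
$$\|\nabla^{2}F(\theta)\|\leq C\|\Delta\theta\|+C\|\nabla\theta\|_{L^{4}}^{2}\leq C\|\Delta\theta\|$$
by \eqref{prod}, and that
$$\Delta(u\cdot\nabla\theta)=u\cdot\nabla\Delta\theta+\nabla^{\perp}\omega\cdot\nabla\theta-2d\,\Delta\theta+2(\partial_{1}u_{2}+w)\,\partial_{1}\partial_{2}\theta+4d\,\partial_{2}^{2}\theta.$$
Using \eqref{diss}, we obtain for some $c>0$
\begin{align*}
\frac12E_{2}'+cB_{2}\leq CE_{2}&+\Big|\int(\nabla\omega\cdot\nabla u)\cdot\nabla\omega\,dx\Big|+\Big|\int(\nabla^{\perp}\omega\cdot\nabla\theta)\,\Delta\theta\,dx\Big|\\
&+2\Big|\int d\,(\Delta\theta)^{2}\,dx\Big|+C\int|\nabla u||\nabla\partial_{2}\theta||\Delta\theta|\,dx.
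\end{align*}
The first integral is at most $\epsilon B_{2}+C_{\epsilon}\Psi_{1}E_{2}$, by Lemma \ref{Ltri}(i) with $V=\nabla\omega$. So is the second, by Lemma \ref{Ltri}(ii) with $\phi=\omega$ and $h=\Delta\theta$. For the other two, an integration by parts and \eqref{prod} give
$$\Big|\int d\,(\Delta\theta)^{2}\,dx\Big|\leq2\|u_{2}\Delta\theta\|\|\partial_{2}\Delta\theta\|\leq CE_{2}^{\frac14}B_{2}^{\frac34},$$
$$\int|\nabla u||\nabla\partial_{2}\theta||\Delta\theta|\,dx\leq C\big\||\nabla\partial_{2}\theta|\,\Delta\theta\big\|\leq CE_{2}^{\frac12}B_{2}^{\frac12}.$$
Hence $E_{2}'+cB_{2}\leq C\Psi_{1}E_{2}$. It follows that $E_{2}\in L^{\infty}(0,T)$ and $B_{2}\in L^{1}(0,T)$. In particular, $\theta$ is bounded.

The function $(1+(b_{1}\cdot\xi)^{2})^{-1}(1+(b_{2}\cdot\xi)^{2})^{-1}$ is integrable on $\R^{2}$, so
$$\|\nabla u\|_{L^{\infty}}^{2}\leq C\big(\|\nabla u\|_{H^{1}}^{2}+\|\partial_{b_{1}}\partial_{b_{2}}\nabla u\|^{2}\big)\leq C(E_{2}+B_{2}).$$
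Thus $\nabla u\in L^{1}(0,T;L^{\infty})$. Finally,
$$\partial_{t}\partial_{i}\theta+u\cdot\nabla\partial_{i}\theta-\dv(K\nabla\partial_{i}\theta)=\partial_{i}u\cdot(\gamma-\nabla\theta).$$
The maximum principle and Gronwall's inequality bound $\|\nabla\theta\|_{L^{\infty}}$ on $[0,T)$. By \eqref{Hs}, the $H^{s}$ norm stays bounded on $[0,T)$, which is a contradiction. Therefore $T=\infty$.
\end{proof}

\vskip .3in
\end{document}
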